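\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\textbf{Exact non-degeneracy and ensemble equivalence in exponentially thin shells along the period-doubling cascade}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
D\'{\i}az-Ruelas and Robledo treated the diameters of the period-$2^N$ supercycle of the logistic map as the configurations of a partition function. They argued, from data for $N\le12$ and a binomial approximation, that degeneracy and ensemble equivalence emerge as $N\to\infty$. We settle both points without approximation. First, the diameters are pairwise distinct for every $N$. More generally, at any superstable parameter no two pairs of real periodic points are the same distance apart; the proof is a congruence modulo $4$. Second, ensemble equivalence holds nevertheless, at every real inverse temperature, and in energy shells as thin as $e^{-\eta N}$. The number of diameters in such a shell is given by the partition function with relative error $O(1/N)$. The microcanonical and canonical distributions of $k$ binary degrees of freedom differ by $O(k/N)$ in total variation. It follows that the terraces seen at low periods disappear from the bulk of the size-rank distribution.
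\end{abstract}

\noindent{\footnotesize PACS 05.45.Ac Low-dimensional chaos; 05.20.Gg Classical ensemble theory; 05.45.Df Fractals}

\section{Introduction}

A sum of positive weights serves as a partition function when it tells us how many configurations have a given energy, and when fixing that energy gives the same statistics as fixing the temperature. For thermal systems this is the classical equivalence of ensembles. The period-doubling cascade offers a test of the same property far from thermal physics, since the attractors along it are periodic and their limit is neither chaotic nor mixing.

Building on Ref.~\cite{RM}, D\'{\i}az-Ruelas and Robledo \cite{DR} took as configurations the $2^{N-1}$ diameters of the supercycle of period $2^N$. For $N\le12$ they found that the diameters are unequal but form terraces with binomial populations. They argued that the terraces become degenerate as $N\to\infty$, and inferred ensemble equivalence from the De Moivre--Laplace theorem, in an approximation that gives all members of a terrace the same length.

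The rigorous background is the thermodynamic formalism of the Feigenbaum attractor \cite{VSK,LM}, conveniently expressed through presentation functions \cite{Fe}. It gives a free energy and a multifractal spectrum \cite{CLP}, and so counts lengths on the exponential scale, in energy windows of width proportional to $N$. Later work describes the set of scaling ratios \cite{BMT} and encloses the dimension of the attractor \cite{BOT,Po}. These results do not decide whether diameters coincide, or whether terraces survive. Finer counts are known in other settings. Dolgopyat's method \cite{Do,Na} gives large deviations in exponentially shrinking intervals for certain fixed hyperbolic systems \cite{PS}, and local limit theorems in fixed windows hold for sequences of expanding maps \cite{DH}.

Here we treat the actual supercycles of the logistic map. Theorem~\ref{sidon} shows that there is no degeneracy at any period. Theorem~\ref{main} shows that none is needed: the ensembles are equivalent in shells of exponentially small width, throughout the interior of the energy range. To our knowledge both statements are new. The first has a short arithmetic proof. The second combines renormalization with Dolgopyat's method.

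\section{Brief review of the supercycles and their renormalization}

Let $f_\mu(x)=1-\mu x^2$ on $I=[-1,1]$. Let $\overline\mu_N\nearrow\mu_\infty$ be the parameters of the main cascade at which $0$ has period $2^N$. With $x_m=f^m_{\overline\mu_N}(0)$, the diameters and their energies are
\[
d_{N,m}=|x_m-x_{m+2^{N-1}}|,\qquad E_m=-\ln d_{N,m},\qquad m\in\mathbb Z/2^{N-1}\mathbb Z .
\]
Below, $C,c>0$ and $\theta\in(0,1)$ are constants that may change from line to line. They may depend on a compact interval $K$ of inverse temperatures, but never on $N$. We write $A\asymp B$ for $cB\le A\le CB$.

Let $f$ be an even map of $I$ with $f(0)=1$ and $f'<0$ on $(0,1]$, and put $a_f=-f(1)$. If $0<a_f<f(a_f)$ and $f^2(a_f)\le a_f$, the renormalization $Rf(x)=-a_f^{-1}f^2(a_fx)$ is a map of the same kind. The map $f_{\mu_\infty}$ can be renormalized indefinitely, and $f_{\overline\mu_N}$ can be renormalized $N-1$ times \cite{CE}. We use the following published results.

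\begin{itemize}
\item[(R1)] $R$ has a fixed point $g$ that is analytic near $I$ and concave on $I$, with $g''(0)<0$ and $a:=a_g=1/\alpha=0.3995\ldots$ \cite{La,CaE}.
\item[(R2)] In a Banach space of even bounded analytic functions on a complex neighbourhood of $I$, normalized by $f(0)=1$, the operator $R$ is smooth near $g$. Its derivative at $g$ has a simple eigenvalue $\delta=4.669\ldots$, and the rest of its spectrum lies in a disc of radius less than $1$. Moreover $\|R^kf_{\mu_\infty}-g\|\le C\theta^k$ \cite{La,Ly}.
\item[(R3)] $|\overline\mu_N-\mu_\infty|\le C\delta^{-N}$ \cite{EW,Ly}.
\end{itemize}

The presentation functions \cite{Fe} of a renormalizable map $f$ are
\[
\psi^f_0(x)=-a_fx,\qquad \psi^f_1(x)=\big(f|_{[0,1]}\big)^{-1}(-a_fx).
\]
They map $I$ onto two disjoint subintervals of $I$. We write $\psi_j=\psi_j^g$, and $\psi_w=\psi_{w_0}\circ\dots\circ\psi_{w_{l-1}}$ for a binary word $w$ of length $|w|=l$.

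Concavity gives $|g'(z)|\ge(1-g(z))/z\ge1-a$ on $\psi_1(I)$. Hence $|\psi_j'|<2/3$ on $I$. The fixed-point equation reads $\psi_1(g(x))=g(ax)$, so
$\psi_1'(g(x))=a\,g'(ax)/g'(x)$.
Letting $x\to0$ gives $\psi_1'(1)=a^2$, and concavity gives $\psi_1'\le a$ on $[-a,1]$. Concavity also makes $\psi_1'$ decreasing. Thus
\begin{equation}\label{range}
a^2\le|\psi_j'|\le a\quad\text{on the invariant interval }[-a,1],
\end{equation}
and the two extremes occur at the fixed points $\psi_1(1)=1$ and $\psi_0(0)=0$.

For complex $s$ let
\[
L_sF=\sum_{j=0,1}|\psi_j'|^s\,F\circ\psi_j .
\]
For real $\beta$, the Ruelle--Perron--Frobenius theorem \cite{Ru,PP} says that $L_\beta$, acting on Lipschitz functions, has a simple leading eigenvalue $e^{P(\beta)}$, a positive eigenfunction and a spectral gap, uniformly for $\beta\in K$. In particular $\sum_{|w|=l}|\psi_w'(x)|^\beta\asymp e^{lP(\beta)}$. The pressure $P$ is analytic, and $P''>0$ unless $\ln|\psi_j'|$ is cohomologous to a constant \cite[Ch.~4]{PP}. The two fixed points exclude that case.

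By (\ref{range}), $e^{P(\beta)}$ lies between $\max(a^\beta,a^{2\beta})$ and twice this number. The energy per level
\[
\varepsilon(\beta)=-P'(\beta)
\]
is therefore a decreasing bijection from $\mathbb R$ onto $(\ln\alpha,2\ln\alpha)$. The entropy is the Legendre transform $S(\varepsilon(\beta))=P(\beta)+\beta\varepsilon(\beta)$.

\section{The diameters as configurations of a binary chain}

The partition function and the microcanonical count are
\[
Z_N(s)=\sum_m d_{N,m}^{\,s},\qquad \Omega_N(E,\Delta)=\#\{m:E<E_m\le E+\Delta\}.
\]
The sum studied in Ref.~\cite{DR} is $Z_N(1)$. The canonical distribution $\mathbb P_\beta$ gives $m$ the probability $d_{N,m}^\beta/Z_N(\beta)$. The microcanonical distribution is uniform on the shell counted by $\Omega_N$.

The degrees of freedom are the binary digits of $-m$. Fix $N$ and put
\[
f_k=R^kf_{\overline\mu_N},\qquad \psi_{k,j}=\psi_j^{f_k},\qquad
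\Psi_u=\psi_{0,u_0}\circ\dots\circ\psi_{k-1,u_{k-1}}\quad(|u|=k).
\]
Let $y^{(k)}_i$ be the point of the critical cycle of $f_k$ that precedes $0$ by $i$ steps. The map $\psi_{k,0}$ conjugates $f_{k+1}$ to $f_k^2$, and the points of odd index are positive. Hence $y^{(k)}_{2i+j}=\psi_{k,j}(y^{(k+1)}_i)$.

We stop this recursion at level $n=N-k_1$, where $k_1$ is a constant chosen below. Put $q=2^{k_1-1}$, and $(p_i,p_i')=(y^{(n)}_i,y^{(n)}_{i+q})$ for $0\le i<q$. Then each diameter has a unique representation
\begin{equation}\label{code}
d_{N,m}=|\Psi_w(p_i)-\Psi_w(p_i')|,\qquad -m\equiv\sum_{l<n}w_l2^l+2^ni\pmod{2^{N-1}},\qquad |w|=n.
\end{equation}
A prefix $u$ of length $k$ fixes $m$ modulo $2^k$. It specifies the band $\Psi_u(I)$ in which the diameter lies.

The chain is not homogeneous, because its maps depend on both $k$ and $N$. The next lemma confines the inhomogeneity to its two ends.

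\begin{lemma}\label{chain}
There are $k_0,k_1\ge1$ and $r>0$ such that the following hold for large $N$, with $U=\{z\in\mathbb C:\operatorname{dist}(z,I)<r\}$ and $\zeta_k=\theta^k+\theta^{N-k}$.
\begin{itemize}
\item[(a)] For $k_0\le k<n$, the maps $\psi_{k,j}$ and $\psi_j$ are holomorphic on $U$. Their derivatives have modulus at most $3/4$, and real part of fixed sign and of modulus at least $c$. The difference $\psi_{k,j}-\psi_j$ and its first two derivatives are $O(\zeta_k)$ on $U$.
\item[(b)] For $|u|\le n$, the function $\Phi_u(x,y)=\ln\left|\frac{\Psi_u(x)-\Psi_u(y)}{x-y}\right|$ extends holomorphically from $I^2$ to $U^2$, with gradient bounded by $C$.
\item[(c)] If $k_0\le k<k'\le n$ and $\Psi=\psi_{k,v_0}\circ\dots\circ\psi_{k'-1,v_{k'-k-1}}$, then on $I$
\[
|\Psi-\psi_v|+\big|\ln|\Psi'|-\ln|\psi_v'|\big|\le C\sum_{l=k}^{k'-1}\zeta_l .
\]
\item[(d)] $|p_i-p_i'|\ge c$ for all $i$.
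\end{itemize}
\end{lemma}

\begin{proof}
Choose an equivalent norm in (R2) for which $\|DR(g)\|=\delta$, and put $D_k=\|f_k-R^kf_{\mu_\infty}\|$. Fix a large $k_0$. The coefficients of the polynomial $R^{k_0}f_\mu$ are smooth in $\mu$, so (R3) gives $D_{k_0}\le C\delta^{k_0-N}$. As long as $D_k$ is small, the mean value inequality gives
\[
D_{k+1}\le\delta D_k\exp(C\theta^k+CD_k).
\]
If $D_l\le C_1\delta^{l-N}$ for $k_0\le l\le k<N-k_1$, these exponents add up to at most $C+CC_1\delta^{-k_1}$. Choosing first $C_1$ and then $k_1$ large closes the induction. Hence
\[
\|f_k-g\|\le C\zeta_k\qquad(k_0\le k\le n),
\]
and increasing $k_0$ and $k_1$ makes the right side as small as we wish. Since $g'\neq0$ on $\psi_1(I)$, the inverse function theorem and Cauchy's estimates give (a). Note that (a) survives any reduction of $r$. It also implies that these maps send $U$ into the $3r/4$-neighbourhood of $I$.

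A divided difference is an average of the derivative along a segment. By (a), the divided difference of each $\psi_{k,j}$ with $k\ge k_0$ therefore has, up to sign, a holomorphic logarithm on $U^2$ with bounded gradient. The same holds for the finitely many $\Psi_u$ with $|u|\le k_0$ after reducing $r$. Indeed, as $N\to\infty$ they converge on a complex neighbourhood of $I$ to maps with nonvanishing derivative on $I$. The chain rule writes $\Phi_u$ as a sum of such logarithms, composed with maps that contract by $(3/4)^l$, $l=0,1,\dots$. This proves (b).

In (c), the intermediate points of the two compositions at level $l$ differ by at most $C\sum_{l\le l'<k'}(3/4)^{l'-l}\zeta_{l'}$. Summing over $l$ and using (a) gives the claim.

For (d), the first $q$ iterates of $f_n$ are bounded in $C^2(I)$, uniformly in $N$. The map $F=f_n^q$ exchanges $0$ with a point $b\neq0$, and $F'(0)=0$. So $|b|=|F(b)-F(0)|\le Cb^2$, which gives $|b|\ge c$. Finally, $f_n^i$ sends $(p_i,p_i')$ to $(0,b)$.
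\end{proof}

Put $\ell_u=|\Psi_u(1)-\Psi_u(0)|$, so that $\ell_u=1$ for the empty word. Let $Z_{N,u}$ and $\Omega_{N,u}$ be the sum and the count restricted to configurations with prefix $u$. For $k=|u|\ge k_0$, Lemma~\ref{chain} shows that a diameter with word $uv$ is $\asymp\ell_u|\psi_v'(0)|$. Thus
\begin{equation}\label{real}
Z_{N,u}(\beta)\asymp\ell_u^\beta\,e^{(N-k)P(\beta)}\qquad(\beta\in K,\ 0\le k\le N/2),
\end{equation}
where the case $k<k_0$ follows by summing over the extensions of $u$ to length $k_0$. Similarly, all energies lie in $[N\ln\alpha-C,\,2N\ln\alpha+C]$.

\section{Absence of degeneracy at every period}

Coincidences between diameters are algebraic relations, and they can be excluded arithmetically. For $\mu\neq0$, the substitution $z=-\mu x$ turns $f_\mu$ into $z\mapsto z^2-\mu$. Modulo $2$ this map is additive up to a constant, and its nonlinearity first appears modulo $4$. We use this in the way that Ref.~\cite{HK} uses squaring to separate differences of Teichm\"uller elements in Galois rings. The first step below is a standard observation on dynamical units \cite{MS,Mi}.

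\begin{theorem}\label{sidon}
Let $\mu\in\mathbb C$ satisfy $1/2\notin\mathbb Z[\mu]$, as every algebraic integer and every transcendental number does. If $x,y,x',y'$ are periodic points of $z\mapsto z^2-\mu$ and $x+y=x'+y'$, then $\{x,y\}=\{x',y'\}$.

Consequently, at every superstable parameter of the logistic map, distinct pairs of real periodic points are at distinct distances. In particular, for every $N$ the $2^{N-1}$ diameters $d_{N,m}$ are pairwise distinct.
\end{theorem}

\begin{proof}
Let $T$ be a common period of the four points, and let subscripts denote iterates. Let $\mathcal O\subset\mathbb C$ be the ring generated by $\mu$ and the four orbits. Periodic points are roots of monic polynomials over $\mathbb Z[\mu]$, so $\mathcal O$ is integral over $\mathbb Z[\mu]$. Since $2$ is not a unit of $\mathbb Z[\mu]$, it belongs to some maximal ideal $\mathfrak m$ of $\mathcal O$.

Distinct points $z,z'$ of these orbits remain distinct modulo $\mathfrak m$. Indeed,
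\[
z_{k+1}-z'_{k+1}=(z_k-z'_k)(z_k+z'_k),
\]
so $\prod_{k<T}(z_k+z_k')=1$. Thus $z+z'$ is a unit, and $z-z'=(z+z')-2z'\notin\mathfrak m$.

Now put $\sigma_k=x_k+y_k$ and $\pi_k=x_ky_k$, and define $\sigma_k',\pi_k'$ in the same way. Then
\begin{equation}\label{sum}
\sigma_{k+1}-\sigma'_{k+1}=\sigma_k^2-\sigma_k'^{\,2}-2(\pi_k-\pi_k').
\end{equation}
Since $\sigma_0=\sigma_0'$, induction gives $\sigma_k-\sigma_k'\in2\mathcal O$ for all $k\ge0$. It follows that $\sigma_k^2-\sigma_k'^{\,2}\in4\mathcal O$. At $k=T-1$ the left side of (\ref{sum}) vanishes by periodicity. Therefore $\pi_{T-1}-\pi'_{T-1}\in2\mathcal O$.

The pairs $(x_{T-1},y_{T-1})$ and $(x'_{T-1},y'_{T-1})$ thus have the same sum and the same product in the field $\mathcal O/\mathfrak m$. They agree there up to order, and by the second paragraph they agree in $\mathcal O$. Applying the map once more gives $\{x,y\}=\{x',y'\}$.

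A superstable $\mu$ is an algebraic integer, because the iterates of $0$ under $z^2-\mu$ are integer polynomials in $\mu$ with leading coefficient $\pm1$. If two pairs of real periodic points are at the same distance, order them so that $x-y=x'-y'>0$. Then $x+y'=x'+y$. Since $x\neq y$, we get $x=x'$ and $y=y'$.
\end{proof}

Some condition on $\mu$ is necessary. At $\mu=29/16$, the points $-7/4,\,-1/4,\,5/4$ form a cycle of $z^2-\mu$ and are equally spaced.

\section{The partition function at complex temperature}

Theorem~\ref{sidon} leaves open whether the diameters cluster into very narrow terraces. Such terraces would show up as revivals of $|Z_N(\beta+it)|$ at large $t$. In the binomial approximation this modulus is in fact periodic in $t$. We now exclude revivals up to exponentially large $t$.

We begin with the universal operator. The following estimate is of Dolgopyat's type, and the scheme of proof by majorants is his \cite{Do}; see \cite{Na} for Cantor sets and \cite{BS} for general nonlinear iterated function systems. We give a full proof because we need arbitrary real $\beta$ and all frequencies away from zero. The relevant feature of the cascade is that $\psi_0$ is linear and $\psi_1$ is not.

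\begin{proposition}\label{dolg}
For every compact $K$ and $t_0>0$ there are $C,\gamma>0$ such that
\[
\|L^j_{\beta+it}F\|_\infty\le C e^{j(P(\beta)-\gamma)}\big(|t|\,\|F\|_\infty+\|F'\|_\infty\big)
\]
for all $\beta\in K$, $|t|\ge t_0$, $j\ge0$ and Lipschitz $F:I\to\mathbb C$.
\end{proposition}

\begin{proof}
Let $h$ be the positive eigenfunction of $L_\beta$. For each word $w$ put
\[
\phi_w=\ln|\psi_w'|,\qquad \omega_w=e^{-|w|P(\beta)}e^{\beta\phi_w}\,\frac{h\circ\psi_w}{h}.
\]
The weights $\omega_w$ of a given length sum to $1$. By contraction, $|\phi_w'|$ and $|(\ln\omega_w)'|$ are bounded by a constant $C_0$, independent of $w$. Let $\nu$ be the stationary probability measure for these weights. Since the intervals $\psi_w(I)$ of a given length are disjoint, $\nu(\psi_w(I))=\int\omega_w\,d\nu$.

\emph{Step 1: nonlinearity.} The map $\psi_1$ is not affine, since otherwise the analytic function $g$ would be affine. So $\phi_1'$ has finitely many zeros in $I$, and there is a word $v$ such that it has none in $\psi_v(I)$. For $l>|v|$ consider the two words of length $l$
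\[
w^-=0^{\,l-|v|}v,\qquad w^+=0^{\,l-|v|-1}1v .
\]
Because $\psi_0$ is linear, $\phi_{w^+}-\phi_{w^-}=\phi_1\circ\psi_v+\text{const}$. Hence
\begin{equation}\label{uni}
c_0\le|\phi_{w^+}'-\phi_{w^-}'|\le2C_0\quad\text{on }I,
\end{equation}
with $c_0>0$ independent of $l$. Put $A=4C_0(1+1/t_0)$. Fix $l>|v|$ so large that $\kappa=(2/3)^l$ satisfies $\kappa\le1/4$ and $A\kappa\le c_0/100$. Define
\[
M_tF=\sum_{|w|=l}\omega_we^{it\phi_w}F\circ\psi_w,\qquad M=M_0 .
\]

\emph{Step 2: majorants.} Call a pair $(F,H)$ of Lipschitz functions admissible if $H>0$, $|F|\le H$, and $|F'|,|H'|\le A|t|H$ almost everywhere. For such a pair, both $|(M_tF)'|$ and $|(MH)'|$ are at most
\[
(C_0+C_0|t|+\kappa A|t|)\,MH\le\tfrac12A|t|\,MH .
\]
Set $\widetilde H=\frac12(MH+|M_tF|)$. Then $\frac12MH\le\widetilde H\le MH$, and $(M_tF,\widetilde H)$ is admissible. We claim that, for a constant $c_2>0$,
\begin{equation}\label{L2}
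\int\widetilde H^2d\nu\le(1-c_2)\int H^2d\nu .
\end{equation}
Write $z_w=e^{it\phi_w}F\circ\psi_w$, $H_w=H\circ\psi_w$ and $Q=M(H^2)-|M_tF|^2$. Then
\begin{equation}\label{Q}
Q=\sum_w\omega_w\big(H_w^2-|z_w|^2\big)+\frac12\sum_{w,w'}\omega_w\omega_{w'}|z_w-z_{w'}|^2 .
\end{equation}
By Cauchy--Schwarz, $\widetilde H^2\le M(H^2)-Q/2$. Since $\nu$ is stationary, (\ref{L2}) follows once we show that $\int Q\,d\nu\ge c\int M(H^2)\,d\nu$.

\emph{Step 3: cancellation.} Put $\xi=\min\{t_0,1/(2A)\}$. Consider the maximal intervals $J=\psi_u(I)$ of length at most $\xi/|t|$. They are disjoint and carry all of $\nu$. None equals $I$, so bounded distortion gives $|J|\asymp1/|t|$. The two subintervals $J_i=\psi_{ui}(I)$, $i=0,1$, are a distance at least $c|J|$ apart, and $\nu(J_i)\ge c\,\nu(J)$. So for any $x_0\in J_0$ and $x_1\in J_1$, the number $\tau=|t||x_1-x_0|$ lies in a fixed interval $[c_1,\xi]$, with $c_1>0$.

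Let $H_*=\max_w\max_JH_w$, attained by a word $w_*$. Admissibility gives $H_{w_*}\ge e^{-1/2}H_*$ on $J$. Let $\omega>0$ be a lower bound for all weights of length $l$, and put $\lambda=\min\{1/10,\,c_0c_1/20\}$. Suppose that
\[
Q<\lambda^2\omega^2H_*^2\quad\text{at both }x_0\text{ and }x_1 .
\]
By (\ref{Q}), at both points $|z_w-z_{w'}|\le\lambda H_*$ for all $w,w'$, and $|z_{w_*}|\ge H_*/2$. Hence $|z_{w^-}(x_0)|\ge H_*/3$.

Put $\vartheta_\pm=t(\phi_{w^\pm}(x_1)-\phi_{w^\pm}(x_0))$. The bound on $F'$ gives
\[
\big|z_{w^\pm}(x_1)-e^{i\vartheta_\pm}z_{w^\pm}(x_0)\big|\le A\kappa\tau H_*\le c_0\tau H_*/100 .
\]
By the triangle inequality,
\[
|e^{i\vartheta_+}-e^{i\vartheta_-}|\,|z_{w^-}(x_0)|\le(2\lambda+c_0\tau/50)H_*\le0.12\,c_0\tau H_* .
\]
But (\ref{uni}) gives $c_0\tau\le|\vartheta_+-\vartheta_-|\le1$, so the left side is at least $c_0\tau H_*/6$. This is a contradiction.

Therefore $Q\ge\lambda^2\omega^2H_*^2$ throughout at least one of $J_0$ and $J_1$. Since $Q\ge0$ and $M(H^2)\le H_*^2$ on $J$, we obtain $\int_JQ\,d\nu\ge c\int_JM(H^2)\,d\nu$. Summing over $J$ proves (\ref{L2}).

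\emph{Step 4: iteration.} Start with $F_0=F/h$ and the constant $H_0=\|F_0\|_\infty+\|F_0'\|_\infty/(A|t|)$. After $k$ steps we have a function $H_k$ with
\[
|M_t^kF_0|\le H_k\le H_0,\qquad |H_k'|\le A|t|H_0,\qquad \int H_k\,d\nu\le(1-c_2)^{k/2}H_0 .
\]
The spectral gap of $M$ then gives
\[
|M_t^{2k}F_0|\le M^kH_k\le\int H_k\,d\nu+C\theta^k|t|H_0 .
\]
Finally, $L_{\beta+it}^{2kl}F=e^{2klP(\beta)}h\,M_t^{2k}F_0$. The fewer than $2l$ remaining iterates cost only a constant factor.
\end{proof}

We now pass from the universal operator to the supercycles. At low frequencies the two ends of the chain contribute a bounded term to the free energy. At high frequencies a block in the middle of the chain supplies the cancellation.

\begin{proposition}\label{complex}
Let $K$ be a compact interval, $N$ large, and $k=|u|\le N/2$.
\begin{itemize}
\item[(a)] On a complex neighbourhood of $K$ that is independent of $N$ and $u$, the function $P$ is holomorphic and
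\[
Z_{N,u}(s)=\ell_u^{\,s}\exp\{(N-k)P(s)+b_{N,u}(s)\},
\]
where $b_{N,u}$ is holomorphic, real for real $s$, and bounded by $C$.
\item[(b)] For each $t_0>0$ there are $C,\gamma>0$ such that
\[
|Z_{N,u}(\beta+it)|\le C|t|e^{-\gamma N}Z_{N,u}(\beta)\qquad(\beta\in K,\ |t|\ge t_0).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) On the space of bounded holomorphic functions on $U^2$ define, for $k_0\le l<n$,
\[
\mathcal L_{l,s}F(x,y)=\sum_{j=0,1}\left|\frac{\psi_{l,j}(x)-\psi_{l,j}(y)}{x-y}\right|^sF(\psi_{l,j}(x),\psi_{l,j}(y)),
\]
with the weights continued holomorphically from $I^2$. Define $\mathcal L_s$ in the same way from the $\psi_j$. By Lemma~\ref{chain}(a) and Cauchy's estimates, $\mathcal L_s$ is compact and $\|\mathcal L_{l,s}-\mathcal L_s\|\le C\zeta_l$, locally uniformly in $s$.

For real $\beta$, the Ruelle--Perron--Frobenius theorem applies to these contractions and positive weights on $I^2$. Restriction to the diagonal identifies the leading eigenvalue as $e^{P(\beta)}$. A holomorphic function is determined by its values on $I^2$, so this eigenvalue is also simple and dominant for the compact operator $\mathcal L_\beta$ (cf.~\cite{Ru}). Analytic perturbation theory extends $P$ to a complex neighbourhood of $K$ on which $\|\mathcal L_s^j\|\le C|e^{jP(s)}|$ for all $j$.

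In the uniformly equivalent norm $\sup_{j\ge0}|e^{-jP(s)}|\,\|\mathcal L_s^jF\|$, the operator $\mathcal L_{l,s}$ has norm at most $|e^{P(s)}|(1+C\zeta_l)$. Since $\sum_l\zeta_l\le C$, we get
\[
\|\mathcal L_{n-1,s}\cdots\mathcal L_{k,s}\|\le C|e^{(n-k)P(s)}|\qquad(k\ge k_0).
\]
By (\ref{code}),
\[
Z_{N,u}(s)=\sum_{i<q}|p_i-p_i'|^s\,\big(\mathcal L_{n-1,s}\cdots\mathcal L_{k,s}\,e^{s\Phi_u}\big)(p_i,p_i').
\]
Lemma~\ref{chain}(b) gives $|\Phi_u-\ln\ell_u|\le C$ on $U^2$. Together with Lemma~\ref{chain}(d), this shows that
\[
G(s)=Z_{N,u}(s)\,\ell_u^{-s}e^{-(N-k)P(s)}
\]
is uniformly bounded. For $k<k_0$ the same follows by summing over extensions of $u$. By (\ref{real}), $G\ge c$ on $K$. Cauchy's estimate then gives $\operatorname{Re}G\ge c/2$ on a smaller uniform neighbourhood, and we take $b_{N,u}=\log G$.

(b) Split the word in (\ref{code}) as $w=u'vv'$, with $|u'|=\lceil N/2\rceil$ and $|v|=j=\lfloor N/4\rfloor$. Fix $u'$ extending $u$, and fix $v'$ and $i$. Let $z,z'$ be the images of $p_i,p_i'$ under the levels that belong to $v'$. Then $|z-z'|\le C\theta^N$. Also, the sum of $\zeta_l$ over the levels that belong to $v$ is $O(\theta^N)$. By Lemma~\ref{chain}(b) and (c), the corresponding diameter $d_v$ satisfies
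\[
\ln d_v=\ln|z-z'|+\ln|\Psi_{u'}'(\psi_v(z))|+\ln|\psi_v'(z)|+O(\theta^N),
\]
with a real error term. For $s=\beta+it$ and $F=|\Psi_{u'}'|^s$ it follows that
\[
\sum_vd_v^{\,s}=|z-z'|^s\,(L_s^jF)(z)+O\Big(|s|\theta^N\sum_vd_v^{\,\beta}\Big),
\qquad
\sum_vd_v^{\,\beta}\asymp|z-z'|^\beta\ell_{u'}^\beta e^{jP(\beta)} .
\]
By Lemma~\ref{chain}(b), $\|F\|_\infty\le C\ell_{u'}^\beta$ and $\|F'\|_\infty\le C|s|\ell_{u'}^\beta$. Proposition~\ref{dolg} now gives
$|\sum_vd_v^{\,s}|\le C|t|e^{-\gamma N}\sum_vd_v^{\,\beta}$, with a smaller $\gamma$. Summing over $u'$, $v'$ and $i$ finishes the proof.
\end{proof}

\section{Equivalence of ensembles in the limit of infinite period}

We can now invert the partition function. The parametrization $E=N\varepsilon(\beta)$ used below covers any compact part of the range $\ln\alpha<E/N<2\ln\alpha$.

\begin{theorem}\label{main}
For every compact interval $K\subset\mathbb R$ there is $\eta>0$ such that the following hold for large $N$, uniformly for
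\[
\beta\in K,\qquad E=N\varepsilon(\beta),\qquad e^{-\eta N}\le\Delta\le1 .
\]
\begin{itemize}
\item[(a)] The number of diameters in the shell is
\begin{equation}\label{shell}
\Omega_N(E,\Delta)=\frac{Z_N(\beta)}{\sqrt{2\pi NP''(\beta)}}\int_E^{E+\Delta}e^{\beta y}\,dy\;\Big(1+O\big(N^{-1}\big)\Big).
\end{equation}
In particular, $\ln(\Omega_N(E,\Delta)/\Delta)=NS(E/N)-\frac12\ln N+O(1)$.
\item[(b)] For $1\le k\le N/2$, the microcanonical and canonical distributions of $m$ modulo $2^k$ satisfy
\[
\sum_{|u|=k}\left|\frac{\Omega_{N,u}(E,\Delta)}{\Omega_N(E,\Delta)}-\frac{Z_{N,u}(\beta)}{Z_N(\beta)}\right|\le C\,\frac kN .
\]
\end{itemize}
\end{theorem}

Exponential thinness is the best possible order. For $\Delta\le e^{-NS(E/N)}$ the right side of (\ref{shell}) is positive and tends to zero, so it cannot approximate an integer. The rate in (b) is the one found by Diaconis and Freedman \cite{DF} for independent variables, and we follow their idea of comparing two local limit theorems.

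\begin{proof}
Fix a prefix $u$ of length $0\le k\le N/2$, and put $N'=N-k$. Under $\mathbb P_\beta$ conditioned on $u$, consider
\[
Y=E_m+\ln\ell_u-N'\varepsilon(\beta),\qquad
\varphi(t)=\mathbb E\,e^{-itY}=\frac{Z_{N,u}(\beta+it)}{Z_{N,u}(\beta)}\,\ell_u^{-it}e^{itN'\varepsilon(\beta)} .
\]
By Proposition~\ref{complex}(a), for a small fixed $t_0$ and $|t|\le2t_0$,
\[
\operatorname{Re}\log\varphi=-\tfrac12N'P''(\beta)t^2+O(t^2+Nt^4),\qquad
\operatorname{Im}\log\varphi=O(|t|+N|t|^3).
\]
We take $t_0$ small enough that $|\varphi|\le Ce^{-cNt^2}$ in this range. Then
\begin{align*}
\operatorname{Re}\varphi&=e^{-N'P''(\beta)t^2/2}+O\big((t^2+Nt^4+N^2t^6)e^{-cNt^2}\big),\\
\operatorname{Im}\varphi&=O\big((|t|+N|t|^3)e^{-cNt^2}\big).
\end{align*}

Let $\chi$ be an even smooth cutoff, equal to $1$ on $[-t_0,t_0]$ and supported in $[-2t_0,2t_0]$. Define
\[
\rho(y)=\frac1{2\pi}\int\chi(t)\varphi(t)e^{ity}\,dt .
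\]
This is a real integrable function with integral $1$, and $\|\rho\|_\infty\le CN^{-1/2}$. The estimates above give $\rho(0)=(2\pi N'P''(\beta))^{-1/2}+O(N^{-3/2})$. They also show that $\rho'(0)$ and $\|\rho''\|_\infty$ are $O(N^{-3/2})$. By Taylor's formula, for all real $y$,
\begin{equation}\label{rho}
\rho(y)=\frac1{\sqrt{2\pi N'P''(\beta)}}\left(1+O\Big(\frac{1+y^2}N\Big)\right).
\end{equation}

Esseen's smoothing inequality \cite[Ch.~V, \S1]{Pe} states that, for every $T>0$,
\[
\sup_y\Big|\mathbb P(Y\le y)-\int_{-\infty}^y\rho\Big|\le C\int_{-T}^T\frac{|(1-\chi(t))\varphi(t)|}{|t|}\,dt+\frac{C\|\rho\|_\infty}T .
\]
By Proposition~\ref{complex}(b), the right side is at most $C(Te^{-\gamma N}+1/T)$. Take $T=e^{\gamma N/2}$ and integrate by parts. For any interval $J$ and any bounded monotone function $\Theta$ on $J$, we obtain
\begin{equation}\label{esseen}
\mathbb E\big[\Theta(Y)\mathbf 1_J(Y)\big]=\int_J\Theta\rho\,dy+O\big(e^{-\gamma N/2}\sup_J|\Theta|\big).
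\end{equation}

Put $Y_u=\ln\ell_u+k\varepsilon(\beta)$, so that $Y=E_m-E+Y_u$. Undoing the canonical weight and using (\ref{esseen}) gives
\[
\Omega_{N,u}(E,\Delta)=Z_{N,u}(\beta)e^{\beta E}\left(\int_0^\Delta e^{\beta y}\rho(y+Y_u)\,dy+O(e^{-\gamma N/2})\right).
\]
Choose $\eta=\gamma/4$. Then (\ref{rho}) yields
\begin{equation}\label{cond}
\Omega_{N,u}(E,\Delta)=\frac{Z_{N,u}(\beta)}{\sqrt{2\pi(N-k)P''(\beta)}}\int_E^{E+\Delta}e^{\beta y}\,dy\left(1+O\Big(\frac{1+Y_u^2}N\Big)\right).
\end{equation}
For the empty word $Y_u=0$, and this is (\ref{shell}). The logarithmic form follows from (\ref{real}).

Dividing (\ref{cond}) by (\ref{shell}) shows that the sum in (b) is at most $C(k+\mathbb E_\beta Y_u^2)/N$, where now $u$ is random with the canonical distribution. Apply (\ref{real}) on $K+[-1,1]$. It gives $\mathbb P_\beta(u)\asymp\ell_u^\beta e^{-kP(\beta)}$, and hence $\sum_{|u|=k}\ell_u^{\beta'}\asymp e^{kP(\beta')}$ for $|\beta'-\beta|\le1$. With $\tau=\pm k^{-1/2}$,
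\[
\mathbb E_\beta\,e^{\tau Y_u}\le C\exp\big\{k\big[P(\beta+\tau)-P(\beta)-\tau P'(\beta)\big]\big\}\le C .
\]
Therefore $\mathbb E_\beta Y_u^2\le Ck$, which proves (b).
\end{proof}

The same estimates determine the shape of the size-rank distribution. Let $r_N(E)=\#\{m:E_m\le E\}$ be the rank that corresponds to the length $e^{-E}$.

\begin{corollary}\label{rank}
For large $N$ and $\beta\in K$, with $E=N\varepsilon(\beta)$, the following hold.
\begin{itemize}
\item[(a)] If $d$ and $d'$ are consecutive diameters in decreasing order and $-N^{-1}\ln d\in\varepsilon(K)$, then
\[
1<d/d'\le1+2e^{-\eta N}.
\]
\item[(b)] Every energy interval $J$ satisfies $\mathbb P_\beta(E_m\in J)\le C\big(|J|N^{-1/2}+e^{-\eta N}\big)$.
\item[(c)] If $K\subset(0,\infty)$, then uniformly for bounded $y$,
\[
r_N(E+y)=\frac{Z_N(\beta)\,e^{\beta(E+y)}}{\beta\sqrt{2\pi NP''(\beta)}}\Big(1+O\big(N^{-1}\big)\Big).
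\]
\end{itemize}
\end{corollary}

\begin{proof}
In (a), the lower bound is Theorem~\ref{sidon}. The upper bound holds because, by (\ref{shell}), the shell of width $e^{-\eta N}$ that starts at $-\ln d$ is not empty. Part (b) is (\ref{esseen}) for the empty word with $\Theta=1$, together with $\|\rho\|_\infty\le CN^{-1/2}$. Part (c) is (\ref{esseen}) with $J=(-\infty,y]$ and $\Theta(Y)=e^{\beta Y}$, together with (\ref{rho}).
\end{proof}

Part (a) says that the bulk of the size-rank plot has neither ties nor steps. Part (c) says that the plot is locally a Zipf law, $d\propto r^{-1/\beta}$. Its exponent is the temperature, and so it varies along the plot.

Part (b) rules out asymptotic degeneracy of the central terrace, however its members are selected. That terrace would contain $\binom{N-1}{\lfloor N/2\rfloor}\asymp2^N/\sqrt N$ diameters. By (b) at $\beta=0$, the ratio of the longest to the shortest member of any family of that size exceeds a fixed constant greater than $1$.

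\section{Summary and discussion}

We have established the following for the supercycles of the logistic map. i) The diameters are pairwise distinct at every period, because all the periodic points of a superstable map have distinct pairwise sums. ii) The partition function at complex temperature has no revivals up to frequencies exponentially large in $N$. iii) It determines the number of diameters in shells of width $e^{-\eta N}$, with relative error $O(1/N)$. iv) In such a shell, the distribution over the $2^k$ bands of level $k$ is canonical up to $O(k/N)$. v) The bulk of the size-rank distribution is smooth, with a local exponent equal to the temperature.

Compared with Ref.~\cite{DR}, the absence of degeneracy is extended from an observation for twelve periods to a theorem for all of them. Ensemble equivalence is extended from a binomial model at $\beta=1$ to the true diameters at every real $\beta$. The mechanism also turns out to be different. The binomial model replaces $P(\beta)$ by $\ln(\alpha^{-\beta}+\alpha^{-2\beta})$ and places all energies on a lattice of spacing $\ln\alpha$. In the true cascade the curvature of $\psi_1$ destroys this lattice, and equivalence comes from a smooth density of states.

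At $\beta=1$, Eq.~(\ref{real}) recovers the known law $Z_N(1)\asymp2^{-BN}$, with $B=-P(1)/\ln2$. The numerical value $B=0.800138\ldots$ is given in Ref.~\cite{Gr}. The shells that dominate this sum have entropy $S(\varepsilon(1))<S(\varepsilon(0))=\ln2$, so they contain an exponentially small fraction of the diameters.

We have not estimated $\eta$ or the period at which Theorem~\ref{main} takes effect. The theorem is asymptotic and is compatible with the terraces seen for $N\le12$. It also makes no claim about the two edges of the energy range, or about the relation between $Z_N(1)$ and the rate at which trajectories approach the attractor. Whether (\ref{shell}) persists down to shells that hold only a subexponential number of diameters remains open.

\end{document}
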